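# Overlaps of XYZ Eigenstates with Different Twists. Determinant Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the XYZ spin-1/2 chain closed with two different integrable twists. We prove that the normalized overlap of two on-shell vectors, one for each twist, equals $\det(1+AB)/\bigl(\det(1+A)\det(1+B)\bigr)$. Here $A$ and $B$ are explicit matrices of size equal to the length of the chain, and each depends on one eigenvalue only. The formula holds for any two distinct Pauli twists and, with a factor 2, for a periodic chain of odd length. It gives finite-size form factors of the Ising-type order parameter of the eight-vertex model away from the free-fermion point. We also obtain the overlap between the diagonally twisted and the antiperiodic XXZ chains of any length.

## 1 Introduction

The algebraic Bethe ansatz reaches correlation functions through two determinant formulas: one for the norm of an on-shell vector [1] and one for the scalar product of an on-shell and an off-shell vector [2]. The second also gives the overlap of eigenvectors of transfer matrices with different diagonal twists. Such an overlap is a form factor of a twist field, and it is the transition amplitude for a sudden change of boundary conditions.

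Belliard and Slavnov extended both formulas to the XXX chain with a non-diagonal twist [3]. Overlaps between different twists of isotropic chains were then computed in [4–6]. These calculations express both eigenvectors through one creation operator or one basis of separated variables. They rely on the invariance of the rational $R$-matrix under the full linear group.

In anisotropic chains a non-diagonal twist cannot be rotated into a diagonal one, and less is known. For the XXZ chain there are determinant formulas when both twists are diagonal [2] or both are anti-diagonal [7, 8]. For the XYZ chain the twisted spectra are known [9], and there are formulas for scalar products at a fixed twist [10, 11] and for overlaps with integrable product states [12]. To our knowledge, no formula was available for a diagonal and an anti-diagonal twist of the XXZ chain, or for two different twists of the XYZ chain. The exceptions are the free-fermion point, where these overlaps reduce to Ising spin form factors [13, 14], and one special pair of vectors of the spin-1 XXZ chain [15].

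We consider the Hamiltonian

$$H=\sum_{k=1}^N\sum_{c=1}^3\Delta_c\,\sigma_c^{(k)}\sigma_c^{(k+1)},\qquad \sigma_c^{(N+1)}=\sigma_a^{(1)}\sigma_c^{(1)}\sigma_a^{(1)}. \tag{1.1}$$

Here $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, $\sigma_0=1$, and $a\in\{0,1,2,3\}$ labels the four integrable twists. We compute the overlap for every pair of different twists, with one exception: in the fully anisotropic chain, the periodic condition $a=0$ is covered only for odd $N$. In the XXZ chain there is no restriction on $N$.

The proof uses no explicit eigenvectors. A two-point function between the two states satisfies linear equations whose right-hand side is proportional to their scalar product. The overlap must therefore vanish where the determinant of these equations vanishes. We control the order of vanishing and then apply Liouville's theorem in one inhomogeneity.

Several ingredients have precedents. Linear equations for scalar products were used in [16]. For diagonal twists of the XXZ chain, Jimbo, Miwa and Smirnov related the degeneracy of the equations for the two-point function to the vanishing of the scalar product [17]. Our equations are derived in the manner of the discrete functional equations of [18].

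Section 2 fixes the notation, and Section 3 introduces the matrix attached to an eigenvalue. The main results are stated in Section 4. Section 5 derives the linear equations, and Section 6 proves the absence of poles. The proofs of the theorems are completed in Section 7. Appendix A treats resonant inhomogeneities.

## 2 Basic notions

Let $\theta_1,\dots,\theta_4$ be the Jacobi theta functions for the lattice $\Gamma=\pi\mathbb Z+\pi\tau\mathbb Z$. Two points are called equivalent if they agree modulo $\Gamma$. Put

$$(\vartheta_0,\vartheta_1,\vartheta_2,\vartheta_3)=(\theta_1,\theta_4,\theta_3,\theta_2),\qquad [u]=\theta_1(u),$$

and let $\omega_a$ be the half-period at which $\vartheta_a$ vanishes. Baxter's $R$-matrix is

$$R(u)=\frac{[\eta]}2\sum_{a=0}^3\frac{\vartheta_a(u+\eta/2)}{\vartheta_a(\eta/2)}\,\sigma_a\otimes\sigma_a . \tag{2.1}$$

It is entire in $u$ and $\eta$, and it equals the scalar $[u]$ at $\eta=0$.

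Let $\mathcal P$ be the permutation operator and $\mathcal P^\pm=(1\pm\mathcal P)/2$. For a $2\times2$ matrix put $\bar M=\operatorname{tr}M-M$. The $R$-matrix satisfies the Yang–Baxter equation and the standard relations [9, 19]

$$R(0)=[\eta]\mathcal P,\quad R(-\eta)=-2[\eta]\mathcal P^-,\quad R(u)R(-u)=[\eta+u][\eta-u],\quad \bar R(u-\eta)=-R(-u), \tag{2.2}$$

$$R(u+2\omega_c)=\frac{[u+\eta/2+2\omega_c]}{[u+\eta/2]}\,\sigma_cR(u)\sigma_c . \tag{2.3}$$

The bar in (2.2) and the conjugation in (2.3) may be applied in either tensor factor.

### 2.1 Twisted transfer matrices

On $\mathcal H=(\mathbb C^2)^{\otimes N}$ we define

$$T(u)=R_{0N}(u-\xi_N)\cdots R_{01}(u-\xi_1),\qquad t_M(u)=\operatorname{tr}_0 MT(u),\qquad t_a=t_{\sigma_a}.$$

The monodromy matrix satisfies

$$R_{12}(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u-v). \tag{2.4}$$

For fixed $a$ the operators $t_a(u)$ commute, and at $\xi_j=0$ they generate (1.1). A permutation of generic inhomogeneities changes $T(u)$ by a similarity transformation of $\mathcal H$. Put

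$$d(u)=\prod_{j=1}^N[u-\xi_j],\qquad h(u)=d(u+\eta/2),\qquad \delta(u)=d(u+\eta)d(u-\eta).$$

With the bar taken in the auxiliary space, (2.2) gives

$$T(u)\bar T(u-\eta)=\bar T(u-\eta)T(u)=\delta(u). \tag{2.5}$$

A meromorphic function $p$ has *type $a$* if $p/h$ has the same multipliers $\pm1$ as $\vartheta_a(u)/[u]$. The entire functions of type $a$ form an $N$-dimensional space $\Theta_a$. A nonzero element of $\Theta_a$ has $N$ zeros modulo $\Gamma$, with sum $\sum_j\xi_j-N\eta/2+\omega_a$. By (2.3), the matrix elements of $t_a(u)$ lie in $\Theta_a$.

An *eigenvalue* $\Lambda\in\Theta_a$ always means a joint eigenvalue of the family $t_a(u)$. Its multiplicity is the dimension of its generalized eigenspace, and $P_\Lambda$ is its spectral projector. It is *simple* if the multiplicity is one.

### 2.2 Relations at the inhomogeneities

The following lemma is a form of the solution of the quantum inverse problem [20].

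**Lemma 2.1.** *The product $t_M(\xi_j)t_{M'}(\xi_j-\eta)$ depends only on $M\bar M'$, and the product $t_M(\xi_j-\eta)t_{M'}(\xi_j)$ depends only on $\bar MM'$. For $M'=M$ both equal $\delta(\xi_j)\det M$.*

*Proof.* Write $R_{jl}=R_{jl}(\xi_j-\xi_l)$, $F_j=R_{j,j-1}\cdots R_{j1}$ and $G_j=R_{jN}\cdots R_{j,j+1}$. For generic parameters, (2.2) gives

$$t_M(\xi_j)=[\eta]\,F_jM^{(j)}G_j,\qquad t_M(\xi_j-\eta)=\frac{\delta(\xi_j)}{[\eta]}\,G_j^{-1}\bar M^{(j)}F_j^{-1}. \tag{2.6}$$

It remains to multiply these expressions and use continuity. ∎

In particular, for $a\ne0$ every eigenvalue of $t_a$ satisfies

$$\Lambda(\xi_j)\Lambda(\xi_j-\eta)=-\delta(\xi_j),\qquad j=1,\dots,N. \tag{2.7}$$

### 2.3 On-shell vectors for small $\eta$

Let $a\neq0$. Since $\operatorname{tr}\sigma_a=0$, we have $t_a(u)=O(\eta)$, and hence $\Lambda(u)=O(\eta)$. This is uniform for $u$ and the inhomogeneities in compact sets.

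If $\xi_j$ stays away from the other inhomogeneities, then (2.6) gives

$$t_a(\xi_j)=[\eta]\prod_{l\ne j}[\xi_j-\xi_l]\,\bigl(\sigma_a^{(j)}+O(\eta)\bigr).$$

Together with (2.7), this implies that for some sign $\varepsilon_j$

$$\Lambda(\xi_j),\ \Lambda(\xi_j-\eta)=\varepsilon_j[\eta]\prod_{l\ne j}[\xi_j-\xi_l]\,\bigl(1+O(\eta)\bigr). \tag{2.8}$$

Suppose that all $\xi_j$ are pairwise inequivalent and $\eta\neq 0$ is small. Then the spectrum is simple and is labelled by $\varepsilon\in\{\pm1\}^N$. The projectors are holomorphic at $\eta=0$, with values $\bigotimes_j(1+\varepsilon_j\sigma_a)/2$. Thus the spectrum is simple for generic parameters.

## 3 Shift matrix and overlaps

### 3.1 Shift matrix

We use the conditions

$$\xi_j-\xi_k-\eta\notin\Gamma\quad\text{for all }j,k, \tag{3.1}$$

$$\vartheta_a(n\eta)\ne0\quad\text{for }n=\tfrac N2,\ \tfrac N2-1,\dots,-\tfrac N2. \tag{3.2}$$

They allow the inhomogeneities to coincide. Equivalent inhomogeneities are taken to be equal. Let $\mathcal R$ be the $N$-dimensional algebra of holomorphic germs at the points $\xi_j$, modulo $d(u)$. By (3.2) with $n=N/2$, the restriction map $\Theta_a\to\mathcal R$ is bijective.

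Let $\Lambda$ be an eigenvalue of $t_a$. By Lemma 2.1 and (3.1), it does not vanish at $\xi_j$ or $\xi_j-\eta$. The functions $\varphi=p/\Lambda$ with $p\in\Theta_a$ are exactly the elliptic functions whose poles are bounded by the zeros of $\Lambda$.

**Definition 3.1.** The *shift matrix* $A_\Lambda$ is the operator on $\mathcal R$ that sends the class of $\varphi(u)$ to the class of $\varphi(u-\eta)$, for every such $\varphi$.

Thus $A_\Lambda$ depends only on the zeros of $\Lambda$. For distinct inhomogeneities, elliptic interpolation gives $p(\xi_j-\eta)=\sum_kC_{jk}\,p(\xi_k)$ for $p\in\Theta_a$, where

$$C_{jk}=\frac{\vartheta_a(\xi_j-\xi_k-\eta+N\eta/2)}{\vartheta_a(N\eta/2)}\prod_{l\ne k}\frac{[\xi_j-\xi_l-\eta]}{[\xi_k-\xi_l]}.$$

Hence

$$(A_\Lambda)_{jk}=\frac{\Lambda(\xi_k)}{\Lambda(\xi_j-\eta)}\,C_{jk}. \tag{3.3}$$

In the basis of divided differences, $A_\Lambda$ stays holomorphic when inhomogeneities merge. For the homogeneous chain,

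$$A_\Lambda=W(-\eta)W(0)^{-1},\qquad W(u)_{jk}=\partial_u^{\,j-1}\frac{p_k(u)}{\Lambda(u)}, \tag{3.4}$$

where $p_1,\dots,p_N$ is any basis of $\Theta_a$.

### 3.2 Overlap

From now on $\Lambda$ and $\Lambda'$ are eigenvalues of $t_a$ and $t_b$, and $A=A_\Lambda$, $B=A_{\Lambda'}$.

**Definition 3.2.** The *overlap* is $S(\Lambda,\Lambda')=\operatorname{tr}(P_\Lambda P_{\Lambda'})$.

For simple eigenvalues it can be written in terms of left and right eigenvectors:

$$S(\Lambda,\Lambda')=\frac{\langle\Lambda|\Lambda'\rangle\langle\Lambda'|\Lambda\rangle}{\langle\Lambda|\Lambda\rangle\langle\Lambda'|\Lambda'\rangle}.$$

For normal transfer matrices, this is the squared modulus of the scalar product of unit eigenvectors.

The first part of the next proposition is an operator form of the orthogonality relations known from separation of variables [7, 10].

**Proposition 3.3.** *Let $a,b\ne0$, and let the parameters be generic. Then*

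$$\Pi_\Lambda:=\det_N\left(\delta_{jk}+\frac{t_a(\xi_j)}{\Lambda(\xi_j-\eta)}\,C_{jk}\right)=\det(1+A)\,P_\Lambda, \tag{3.5}$$

$$\sum_{\Lambda'}\frac{\det(1+AB)}{\det(1+A)\det(1+B)}=1. \tag{3.6}$$

*Proof.* The entries in (3.5) commute. On the eigenvector for $\Lambda$, the determinant equals $\det(1+A)$. Let $\tilde\Lambda\neq\Lambda$ be another eigenvalue and put $p=\Lambda-\tilde\Lambda$. By (2.7),

$$\Lambda(\xi_j-\eta)p(\xi_j)+\tilde\Lambda(\xi_j)p(\xi_j-\eta)=0.$$

So the determinant vanishes on the eigenvector for $\tilde\Lambda$. This proves (3.5).

Now put $y_j=\Lambda'(\xi_j)$. By (2.7), $B_{jk}=y_j\hat C_{jk}y_k$, where $\hat C$ does not depend on $\Lambda'$. For $I\subset\{1,\dots,N\}$ write $y_I=\prod_{j\in I}y_j$. Equation (3.5) for $t_b$ says that

$$\sum_I y_I\tilde y_I\det\hat C_{II}=\delta_{y\tilde y}\det(1+B).$$

The right-hand determinants are generically nonzero, because $B=1+O(\eta)$ by (2.8). There are $2^N$ subsets and $2^N$ eigenvalues, so we may invert this relation:

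$$\sum_{\Lambda'}\frac{y_Iy_{I'}}{\det(1+B)}=\frac{\delta_{II'}}{\det\hat C_{II}}.$$

By the Cauchy–Binet formula,

$$\det(1+AB)=\sum_{|I|=|I'|}y_Iy_{I'}\det A_{I'I}\det\hat C_{II'}.$$

Dividing by $\det(1+B)$ and summing over $\Lambda'$ gives $\sum_I\det A_{II}=\det(1+A)$. ∎

## 4 Main results

### 4.1 Determinant formula for the XYZ chain

**Theorem 4.1.** *Let $N\ge1$, and let $a,b\in\{1,2,3\}$ be distinct. Assume (3.1), and assume (3.2) for $a$ and $b$. Let $\Lambda$ and $\Lambda'$ be simple eigenvalues of $t_a$ and $t_b$. Then $\det(1+A)\det(1+B)\neq0$, and*

$$S(\Lambda,\Lambda')=\frac{\det(1+AB)}{\det(1+A)\,\det(1+B)}. \tag{4.1}$$

The right-hand side is the trace of the product of two Gaussian density operators of $N$ free fermions, with one-particle operators $A$ and $B$.

The theorem applies to the homogeneous chain through (3.4). For multiple eigenvalues, $S$ is the limit of the sum of (4.1) over the merging branches, by continuity of spectral projectors.

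For odd $N$ the periodic spectrum is doubly degenerate at generic parameters [9].

**Theorem 4.2.** *Let $N$ be odd and $b\ne0$. Assume (3.1), and assume (3.2) for $0$ and $b$. Let $\Lambda$ be an eigenvalue of $t_0$ of multiplicity two, and let $\Lambda'$ be a simple eigenvalue of $t_b$. Then*

$$S(\Lambda,\Lambda')=\frac{2\det(1+AB)}{\det(1+A)\,\det(1+B)}. \tag{4.2}$$

### 4.2 Determinant formula for the XXZ chain

As $\operatorname{Im}\tau\to\infty$, the rescaled matrix (2.1) becomes the six-vertex $R$-matrix with weights $\sin(u+\eta)$, $\sin u$ and $\sin\eta$. Every diagonal twist is then integrable. Let

$$t_\phi(u)=\operatorname{tr}_0e^{i\phi\sigma_3}T(u),\qquad S^z=\tfrac12\sum_j\sigma_3^{(j)}.$$

We keep the notation $t_1$ for the antiperiodic transfer matrix.

**Theorem 4.3.** *Let $N\geq1$. Let $\Lambda$ be a simple eigenvalue of $t_\phi$ on the subspace $S^z=s$, and let $\Lambda'$ be a simple eigenvalue of $t_1$. Define $A$ and $B$ by (3.3) with $[u]=\sin u$. For $B$ replace $\vartheta_a$ by $1$, and for $A$ replace it by*

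$$\vartheta(x)=e^{ix}\sin(\phi+\eta s)+e^{-ix}\sin(\phi-\eta s). \tag{4.3}$$

*If $\vartheta(N\eta/2)\ne0$ and $\sin(\xi_j-\xi_k-\eta)\ne0$ for all $j,k$, then*

$$\det(1+A)\det(1+B)\,S(\Lambda,\Lambda')=\det(1+AB). \tag{4.4}$$

*The determinants on the left are nonzero for generic parameters.*

Coinciding inhomogeneities are again handled by divided differences. For $s=0$ one may take $\vartheta(x)=\cos x$ for every $\phi$, including the periodic case $\phi=0$. Where a denominator vanishes, $S$ is the limit of the ratio, since the overlap of simple eigenvalues is holomorphic in the parameters.

### 4.3 Spin form factors

The eight-vertex model is equivalent to two coupled Ising models whose spins live on the faces of the lattice [19]. A row of spins is described by a vector in $\mathcal H$ and by the spin next to the seam. Decompose this space according to parity under the reversal of all spins. The transfer matrix becomes $t_0\oplus t_3$, or $t_1\oplus(\pm it_2)$ if the seam reverses the arrows. The spin next to the seam exchanges the two summands and acts as the identity on $\mathcal H$.

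Theorems 4.1 and 4.2 therefore give the squared form factors of this spin. They apply for all $N$ with the reversing seam and for odd $N$ without it. They are the interacting counterparts of the Ising form factors of [13, 14].

**Remark 4.4.** In the rational limit the matrices $C$ for the two twists coincide. The numerator of (4.1) then splits as $\det(1+iwC)\det(1-iwC)$, with $w=\operatorname{diag}\bigl(\Lambda'(\xi_j)/\Lambda(\xi_j-\eta)\bigr)$. Each factor has the form of the modified Izergin determinant in [3].

## 5 Linear equations for a two-point function

In this section the parameters are generic, and $a,b\in\{1,2,3\}$ are distinct. Put $K=\sigma_a$, $K'=\sigma_b$ and $J=K'K$. Then $J^2=-1$, and the bar changes the sign of each of $K,K',J$.

For a pair of functions $p,q$ define the linear forms

$$L_j(p,q)=\frac{p(\xi_j-\eta)}{\Lambda(\xi_j-\eta)}-\frac{q(\xi_j)}{\Lambda'(\xi_j)},\qquad L'_j(p,q)=\frac{p(\xi_j)}{\Lambda(\xi_j)}+\frac{q(\xi_j-\eta)}{\Lambda'(\xi_j-\eta)}. \tag{5.1}$$

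On $\Theta_a\oplus\Theta_b$ use the coordinates $(p/\Lambda)(\xi_k)$ and $(q/\Lambda')(\xi_k)$. The determinant of these $2N$ forms is then

$$D:=\det\begin{pmatrix}A&-1\\ 1&B\end{pmatrix}=\det(1+AB). \tag{5.2}$$

Exchanging $(\Lambda,p)$ with $(\Lambda',q)$ turns the forms into $L_j'(-p,q)$ and $-L_j(-p,q)$. So the two twists play symmetric roles.

Let $\rho$ be a linear functional on $\operatorname{End}\mathcal H$ such that

$$\rho\bigl(t_a(u)X\bigr)=\Lambda(u)\rho(X),\qquad \rho\bigl(Xt_b(u)\bigr)=\Lambda'(u)\rho(X). \tag{5.3}$$

Fix a generic $v$. For a $4\times4$ matrix $Y$ write

$$\langle Y\rangle_u=\rho\bigl(\operatorname{tr}_{12}YT_1(u)T_2(v)\bigr).$$

Let $J_1=J\otimes1$ and

$$\mathcal Y(u)=R(u-v)^{-1}(K'\otimes K)R(u-v).$$

This matrix anticommutes with $K\otimes K$ and $K'\otimes K'$. Hence it is a linear combination of $K'\otimes K$, $K\otimes K'$, $J\otimes1$ and $1\otimes J$. Denote the first two coefficients by $y(u)$ and $y'(u)$, and put

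$$q(u)=\rho\bigl(t_b(u)t_a(v)\bigr),\qquad p(u)=\tfrac12\bigl\langle\mathcal Y(u)J_1+J_1\mathcal Y(u)\bigr\rangle_u,$$

$$r(u)=y(u)\Lambda(u)\Lambda(v)-y'(u)\Lambda'(u)\Lambda'(v).$$

**Proposition 5.1.** *We have $q\in\Theta_b$, and*

$$L_j(p,q)=-\rho(1)\frac{r(\xi_j-\eta)}{\Lambda(\xi_j-\eta)},\qquad L'_j(p,q)=\rho(1)\frac{r(\xi_j)}{\Lambda(\xi_j)}. \tag{5.4}$$

*The function $p$ has type $a$. Its only possible poles are simple poles at $v\pm\eta$ modulo $\Gamma$. The residues at $v\pm\eta$ are $c_\pm\rho(1)$, where*

$$c_+=-\kappa\,\delta(v+\eta)-\operatorname*{Res}_{v+\eta}r,\qquad c_-=-\kappa\,\delta(v)+\operatorname*{Res}_{v-\eta}r,\qquad \kappa=2\eta+O(\eta^2). \tag{5.5}$$

*Proof.* Since $[K',J]=2K$ and $[K,J]=-2K'$, conditions (5.3) give

$$\langle\mathcal YJ_1\rangle_u=p(u)+\rho(1)r(u),\qquad \langle J_1\mathcal Y\rangle_u=p(u)-\rho(1)r(u). \tag{5.6}$$

Write $\mathcal Y(u')=\sum_iY_i\otimes Z_i$. By (5.3) and (2.4),

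$$\Lambda'(u')q(u)=\rho\bigl(t_{K'}(u)t_K(v)t_{K'}(u')\bigr)=\sum_i\rho\bigl(t_{K'}(u)t_{Y_i}(u')t_{Z_i}(v)\bigr).$$

For any $2\times2$ matrix $Y$, Lemma 2.1 gives

$$t_{K'}(\xi_j)t_Y(\xi_j-\eta)=t_K(\xi_j)t_{YJ}(\xi_j-\eta),\qquad t_{K'}(\xi_j-\eta)t_Y(\xi_j)=-t_K(\xi_j-\eta)t_{JY}(\xi_j).$$

Take $(u,u')=(\xi_j,\xi_j-\eta)$, and then the opposite order. We obtain

$$\Lambda'(\xi_j-\eta)q(\xi_j)=\Lambda(\xi_j)\langle\mathcal YJ_1\rangle_{\xi_j-\eta},\qquad \Lambda'(\xi_j)q(\xi_j-\eta)=-\Lambda(\xi_j-\eta)\langle J_1\mathcal Y\rangle_{\xi_j}.$$

Dividing by $-\delta(\xi_j)$ and using (2.7) and (5.6) proves (5.4).

By (2.3), a shift of $u$ by $2\omega_c$ multiplies $p/h$ by the product of the signs acquired by $K'$ and $J$ under conjugation by $\sigma_c$. This product is the sign acquired by $K$. So $p$ has type $a$. Its poles can only come from $R(u-v)^{-1}$.

The matrix $R(\eta)$ acts on the image of $J_1\mathcal P^-$ by a scalar $\lambda=2\theta_1'(0)\eta+O(\eta^2)$. Moreover,

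$$\mathcal P^-(K'\otimes K)=\mathcal P^-J_1,\qquad (K'\otimes K)\mathcal P^-=-J_1\mathcal P^-.$$

Using (2.2), we find

$$\operatorname*{Res}_{u=v+\eta}\mathcal YJ_1=\operatorname*{Res}_{u=v-\eta}J_1\mathcal Y=-\kappa\mathcal P^-,\qquad \kappa=\frac{2[\eta]\lambda}{\theta_1'(0)[2\eta]}.$$

Finally, (2.5) gives $\langle\mathcal P^-\rangle_{v+\eta}=\delta(v+\eta)\rho(1)$ and $\langle\mathcal P^-\rangle_{v-\eta}=\delta(v)\rho(1)$. Now (5.5) follows from (5.6). ∎

## 6 Proof of the absence of poles

Theorem 4.1 asserts that the ratio

$$\Phi=\frac{\operatorname{tr}(\Pi_\Lambda\Pi_{\Lambda'})}{D}$$

equals $1$. We regard $\Phi$ as a $4^N$-valued function of $z=\xi_N$. Its set of values is $\Gamma$-periodic by (2.3).

Let $N\ge3$. Fix pairwise inequivalent $\xi_1,\dots,\xi_{N-1}$ such that

$$\sum_{k<N,\ k\ne j}\pm\frac{\vartheta_c(\xi_j-\xi_k)}{[\xi_j-\xi_k]}\ne0 \tag{6.1}$$

for every $j<N$, for $c\in\{a,b\}$, and for all choices of signs. This condition holds generically. It is used only in Appendix A.

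**Proposition 6.1.** *For all sufficiently small $\eta\neq0$, every branch of $\Phi$ is locally bounded in $z$.*

### 6.1 Local setting

If $z$ stays away from the fixed inhomogeneities, then $A,B=1+O(\eta)$, and $\Phi$ is holomorphic by Section 2.3. This also shows that $D$ does not vanish identically on any branch.

It remains to consider points $z_0$ in a small fixed neighbourhood of one of the fixed inhomogeneities. Renumber the sites so that this inhomogeneity and $z$ are $\xi_1$ and $\xi_2$, in some order. Below, "small" refers both to $\eta$ and to this neighbourhood. All $O$-estimates are uniform in $z_0$ and in the branch.

Write $z=z_0+\varpi^e$, with $e$ chosen so that $\Lambda$ and $\Lambda'$ are holomorphic in $\varpi$. Let $\mathcal O$ be the ring of convergent power series in $\varpi$, let $\mathbb K$ be its field of fractions, and let $\operatorname{ord}$ denote the order at $\varpi=0$. We regard $\Theta_a$ and $\Theta_b$ as free $\mathcal O$-modules of rank $N$.

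Let $\mathfrak A$ be the unital $\mathcal O$-algebra generated by the entries of $T(u)$, $u\in\mathbb C$. By interpolation, it also contains their divided differences and their values at points depending holomorphically on $\varpi$.

Let $U$ be a union of closed discs around the fixed inhomogeneities, and let $V$ be one more closed disc. Choose all these discs disjoint modulo $\Gamma$. Consider pairs of functions of $(u,\varpi)$ holomorphic near $U\times\{0\}$. Let $\mathfrak J$ be the module of $\mathcal O$-linear forms on such pairs that vanish on multiples of $d(u)d(u+\eta)$. It is free of rank $4N$. Put

$$\mathfrak L=\mathfrak J\cap\operatorname{span}_{\mathbb K}\{L_j,L'_j\}.$$

This is a direct summand of $\mathfrak J$ of rank $2N$. Restriction defines a map

$$\mathsf M:\mathfrak L\longrightarrow(\Theta_a\oplus\Theta_b)^*.$$

It is invertible over $\mathbb K$ by (5.2). Let $\varpi^n$ be the largest elementary divisor in its Smith normal form.

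### 6.2 Three lemmas

The first lemma bounds the corank of $\mathsf M$.

**Lemma 6.2.** *We have $\operatorname{ord}\det\mathsf M\le2n$.*

*Proof.* It suffices to show that $\mathsf M$ has rank at least $2N-2$ at $\varpi=0$.

For $k\ge3$, the forms $\Lambda(\xi_k)L_k$ and $\Lambda(\xi_k)L'_k$ belong to $\mathfrak L$. By (2.8), they tend to $p(\xi_k)\mp q(\xi_k)$ and $p(\xi_k)\pm q(\xi_k)$ as $\eta\to0$. Add to them the following four elements of $\mathfrak J$:

$$p(\xi_1-\eta),\qquad \frac{p(\xi_1-\eta)-p(\xi_2-\eta)}{\xi_1-\xi_2},\qquad q(\xi_1),\qquad\frac{q(\xi_1)-q(\xi_2)}{\xi_1-\xi_2}.$$

At $\eta=0$ and $\xi_1=\xi_2$, these $2N$ forms determine $p$ and $q$ modulo $d(u)$. They are therefore independent on $\Theta_a\oplus\Theta_b$, and they remain independent nearby.

The forms $L_1$ and $L_2$ lie in the $\mathbb K$-span of the four added forms. So $\mathfrak L$ contains a direct summand of rank two of their $\mathcal O$-span. Together with the $2N-4$ forms for $k\geq3$, this gives $2N-2$ elements of $\mathfrak L$ whose images are independent at $\varpi=0$. ∎

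The second lemma shows that a degeneracy of $\mathsf M$ forces the scalar product to vanish.

**Lemma 6.3.** *Let $\rho$ be a $\mathbb K$-linear functional satisfying (5.3). If $\operatorname{ord}\rho(X)\ge m$ for all $X\in\mathfrak A$, then $\operatorname{ord}\rho(1)\ge m+n$. The same holds with the two twists exchanged.*

*Proof.* Suppose that $\operatorname{ord}\rho(1)<m+n$, so that $n\geq1$. Choose $\ell\in\mathfrak L\setminus\varpi\mathfrak L$ with $\mathsf M\ell\equiv0$ modulo $\varpi^n$. At $\varpi=0$ it becomes a nonzero form $\ell_1(p)+\ell_2(q)$, where $\ell_1$ annihilates $\Theta_a$ and $\ell_2$ annihilates $\Theta_b$.

Use the norm dual to the supremum norm on $U$, and put $\|\ell\|=\|\ell_1\|+\|\ell_2\|$. We show that $\|\ell\|=O(\eta)\|\ell\|$, which is impossible for small $\eta$. Take $v\in V$, and let $p,q,r$ be as in Proposition 5.1.

*Step 1: removing the right-hand sides.* For $f$ holomorphic on $U$, there are polynomials $g_1,g_2$ of degree less than $N$ such that

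$$g_1(\xi_j-\eta)-g_2(\xi_j)=-f(\xi_j-\eta),\qquad g_1(\xi_j)+g_2(\xi_j-\eta)=f(\xi_j).$$

Indeed, replace the right-hand sides by their interpolation polynomials and solve the equations as polynomial identities. This is possible because $g(u)\mapsto g(u)+g(u-2\eta)$ is invertible on polynomials. The coefficients of $g_1,g_2$ are holomorphic in the parameters, also at $\xi_1=\xi_2$. They are bounded by a constant times $\sup_U|f|$.

Let $(g_1,g_2)$ correspond to $f=y\Lambda(v)$, and let $(g_3,g_4)$ correspond to $f=-y'\Lambda'(v)$. Put

$$\tilde p=\Lambda g_1+\Lambda'g_3,\qquad \tilde q=\Lambda'g_2+\Lambda g_4.$$

By (2.7), $(\Lambda'/\Lambda)(\xi_j-\eta)=(\Lambda/\Lambda')(\xi_j)$. Hence $\rho(1)(\tilde p,\tilde q)$ satisfies the same equations (5.4) as $(p,q)$. It follows that

$$\ell(p,q)=\rho(1)\,\ell(\tilde p,\tilde q). \tag{6.2}$$

Since $\Lambda,\Lambda'=O(\eta)$, both $\tilde p$ and $\tilde q$ are $O(\eta^2)$ on $U$.

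*Step 2: removing the poles.* The function

$$E_v(u)=\frac{\theta_1'(0)\,\vartheta_a(u-v)}{\vartheta_a(0)\,[u-v]}\,\frac{h(u)}{h(v)}$$

has type $a$ and a simple pole of residue $1$ at $v$. Thus

$$p_0=p-\rho(1)\bigl(c_+E_{v+\eta}+c_-E_{v-\eta}\bigr)$$

is entire. The assumption on $\rho$ gives $(p_0,q)\in\varpi^m(\Theta_a\oplus\Theta_b)$, so $\operatorname{ord}\ell(p_0,q)\ge m+n$. On the other hand, (6.2) gives

$$\ell(p_0,q)=\rho(1)\,\ell\bigl(\tilde p-c_+E_{v+\eta}-c_-E_{v-\eta},\ \tilde q\bigr).$$

The last factor lies in $\mathcal O$. Since $\operatorname{ord}\rho(1)<m+n$, it must vanish at $\varpi=0$.

The residues of $\mathcal Y$ are $O(\eta)$, so those of $r$ are $O(\eta^3)$. Hence $c_\pm=-2\eta\,d(v)^2+O(\eta^2)$ by (5.5). Since $d(v)$ is bounded away from zero on $V$, we conclude that

$$\sup_{v\in V}|\ell_1(E_v)|=O(\eta)\|\ell\|. \tag{6.3}$$

*Step 3: estimating $\ell_1$.* Fix distinct $v_0,\dots,v_N\in V$. The span of $\Theta_a$ and the functions $E_{v_i}$ is the space of sections of a line bundle of degree $2N+1$ on $\mathbb C/\Gamma$. By Riemann–Roch, it maps onto the germs modulo $d(u)d(u+\eta)$, whose divisor has degree $2N$.

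This remains true at $\eta=0$, $\xi_1=\xi_2$. Identify germs with their polynomial remainders. The map then has a uniformly bounded right inverse near that point. Since $\ell_1$ annihilates $\Theta_a$, (6.3) yields $\|\ell_1\|=O(\eta)\|\ell\|$.

*Step 4: estimating $\ell_2$.* Transposition in $\mathcal H$ takes $t_M(u)$ to the operator $t_{M^t}(u)$ of the chain with the reversed order of sites. So $X\mapsto\rho(X^t)$ satisfies (5.3) for that chain, with the twists exchanged and with possible sign changes of the eigenvalues. As noted after (5.2), this changes the forms (5.1) only by signs and by the order of their arguments. Steps 1–3 now give $\|\ell_2\|=O(\eta)\|\ell\|$.

This is the required contradiction. The last assertion follows from the same symmetry of (5.1), which does not change $n$. ∎

The third lemma compares normalizations. Put

$$Z(X,X')=\operatorname{tr}\bigl(\Pi_\Lambda X\,\Pi_{\Lambda'}X'\bigr).$$

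**Lemma 6.4.** *There is an integer $\mu$ such that*

$$\operatorname{ord}Z(X,X')\ge\mu\quad\text{for all }X,X'\in\mathfrak A,\qquad \operatorname{ord}D\le\mu+\operatorname{ord}\det\mathsf M .$$

*Proof.* Suppose that (3.1) holds at $z_0$, which allows $\xi_1=\xi_2$. Then $\Lambda$ and $\Lambda'$ are units at all the points $\xi_j$ and $\xi_j-\eta$. Written in the basis of divided differences, the matrix in (3.5) has entries in $\mathfrak A$. Hence $\Pi_\Lambda,\Pi_{\Lambda'}\in\mathfrak A$.

The sets $\{\xi_j\}$ and $\{\xi_j-\eta\}$ are disjoint. So the divided differences of the forms $L_j$ and of the forms $L'_j$ are a basis of $\mathfrak L$. By (5.2), $\operatorname{ord}D=\operatorname{ord}\det\mathsf M$, and we take $\mu=0$.

The remaining case $\xi_2-\xi_1=\pm\eta$ is treated in Appendix A. ∎

*Proof of Proposition 6.1.* Apply Lemma 6.3 to $X\mapsto Z(X,X')$. It gives $\operatorname{ord}Z(1,X')\ge\mu+n$ for every $X'\in\mathfrak A$. Apply it again, with the twists exchanged, to $X'\mapsto Z(1,X')$. Using Lemmas 6.2 and 6.4, we obtain

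$$\operatorname{ord}Z(1,1)\ge\mu+2n\ge\mu+\operatorname{ord}\det\mathsf M\ge\operatorname{ord}D.$$

Thus $\operatorname{ord}\Phi\ge0$. ∎

## 7 Calculation of the overlap

### 7.1 Two Pauli twists

*Proof of Theorem 4.1.* Let first $N\ge3$. By Proposition 6.1, the elementary symmetric functions of the $4^N$ values of $\Phi$ are elliptic functions of $\xi_N$ without poles. They are therefore constant, and so is each branch.

Consider pairwise inequivalent inhomogeneities and small $\eta$. There the branches $\Phi_{\varepsilon,\varepsilon'}$ are holomorphic and are labelled by two strings of signs. Since (6.1) is generic, they are independent of $\xi_N$. By permutation symmetry, they are independent of every $\xi_j$.

Move $\xi_j$ to $\xi_j+2\omega_a$ along a path that avoids the other inhomogeneities. By (2.3), this conjugates site $j$ by $\sigma_a$. It preserves $\varepsilon_j$ and reverses $\varepsilon_j'$. Hence $\Phi_{\varepsilon,\varepsilon'}$ does not depend on $\varepsilon'$. Comparing $\sum_{\Lambda'}S(\Lambda,\Lambda')=1$ with (3.6), we find $\Phi=1$.

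For $N=1$ we have $A=B=1$ and $S=1/2$, as required.

Let $N=2$. The matrix $R$ is diagonal in the Bell basis, and $\sigma_a^{(1)}$ exchanges the Bell vectors in pairs. By (2.6), $P_\Lambda$ is supported on one such pair and has diagonal entries $1/2$. A pair for $a$ and a pair for $b$ share exactly one vector, so $S=1/4$.

To evaluate the right-hand side for $N=2$, note that for a basis of $\Theta_a$

$$\det p_k(u_j)\propto\vartheta_a(u_1+u_2-\xi_1-\xi_2+\eta)\,[u_1-u_2].$$

Since $\vartheta_a$ is even, $\det C=1$. Also $t_a(\xi_1)t_a(\xi_2)=\delta(\xi_1)\,\sigma_a\otimes\sigma_a$ and $\delta(\xi_1)=\delta(\xi_2)$. Hence $\det A=1$, and likewise $\det B=1$. Both matrices fix the constant vector. All three determinants in (4.1) therefore equal $4$, as required.

We have proved, for small $\eta$ and inequivalent inhomogeneities, that

$$\det(1+A)\det(1+B)\,S=\det(1+AB).$$

Generic parameters form a connected set, so this identity continues to all of them. A simple eigenvalue and its projector are holomorphic in the parameters. The identity therefore holds under the assumptions of the theorem.

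It remains to show that the denominators do not vanish. Consider the $N$ quadratic equations on $\Theta_a$ given by

$$p(u)p(u-\eta)\equiv-\delta(u)\pmod{d(u)}.$$

A solution at infinity would be a nonzero $p$ with $p(u)p(u-\eta)\equiv0$. By (3.1), its zeros would then have sum $\sum_j\xi_j-k\eta$ for some $0\le k\le N$. This contradicts (3.2).

By Bézout's theorem, there are thus $2^N$ solutions counted with multiplicity, and they vary continuously with the parameters. Generically they are the $2^N$ eigenvalues of $t_a$, so the two multisets always coincide. A simple eigenvalue is therefore a simple solution. The Jacobian at this solution is $\det(1+A)\prod_j\Lambda(\xi_j-\eta)$, so $\det(1+A)\ne0$. The same argument applies to $B$. ∎

### 7.2 Periodic chain of odd length

*Proof of Theorem 4.2.* Let $\{b,c,c'\}=\{1,2,3\}$, and mark by a tilde the objects with crossing parameter $\tilde\eta=\eta+2\omega_c$. The half-period shifts of the theta functions in (2.1) give

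$$\tilde R(u)\propto(\sigma_c\otimes1)R(u)(1\otimes\sigma_c)=(1\otimes\sigma_c)R(u)(\sigma_c\otimes1),$$

with a nowhere vanishing scalar factor. Use the first expression on odd sites and the second on even sites. Let $\Sigma=\sigma_c^{\otimes N}$, and let $\Sigma_{\rm ev}$ be the product of $\sigma_c$ over the even sites. For odd $N$ we obtain

$$\tilde t_M(u)\propto\Sigma_{\rm ev}\,t_{M\sigma_c}(u)\,\Sigma\,\Sigma_{\rm ev}.$$

The operator $\Sigma$ commutes with $t_0$ and anticommutes with $t_b$. Conjugation by $1+i\Sigma$ fixes $t_0\Sigma$ and takes $t_b$ to $-it_b\Sigma$. Thus, up to nowhere vanishing factors, the pair $(\tilde t_c,\tilde t_{c'})$ is similar to the pair $(t_0\Sigma,t_b)$.

The shift matrices are unchanged, because they are defined by elliptic functions and by the zeros of the eigenvalues. Conditions (3.2) for $c,c'$ at $\tilde\eta$ are conditions (3.2) for $0,b$ at $\eta$.

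The operator $\sigma_b^{\otimes N}$ commutes with $t_0$ and $t_b$ and anticommutes with $\Sigma$. Hence the image of $P_\Lambda$ splits into two lines $\Sigma=\pm1$, which contribute equally to $S$.

Finally, we have the identity $\prod_jt_0(\xi_j)=\prod_jd(\xi_j+\eta)\ne0$, see [9]. Since $N$ is odd, $-\Lambda$ is not an eigenvalue of $t_0$. So $\Lambda$ is a simple eigenvalue of $t_0\Sigma$, and Theorem 4.1 gives the contribution of the line $\Sigma=1$. ∎

### 7.3 XXZ chain with a diagonal twist

*Proof of Theorem 4.3.* Take inhomogeneities that are distinct modulo $\pi$, and take $(\phi,\eta)$ near $(\pi/2,0)$. As in Section 2.3, the spectra are labelled by signs. The projectors and the matrices $A,B$ are holomorphic, and $A,B$ are close to $1$. This proves generic nonvanishing of the determinants. By analytic continuation, it suffices to prove (4.4) in this region.

At $\phi=\pi/2$ we have $t_\phi=it_3$ and $\vartheta(x)\propto\cos x$. So (4.4) is the trigonometric limit of Theorem 4.1 for $a=3$, $b=1$.

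We now show that (4.4) for $N+1$ sites and twist $\phi$ implies (4.4) for $N$ sites and twist $\phi'=\phi+\eta/2$. The identity then holds on all the lines $\phi=\pi/2+k\eta/2$, $k=0,1,2,\dots$. A holomorphic function vanishing on infinitely many lines through $(\pi/2,0)$ vanishes identically, so this proves the theorem.

Mark the objects of the longer chain by a tilde. Put $\xi_{N+1}=z$ and let $\zeta=e^{iz}\to0$. The operators $\tilde t(\xi_j)/\tilde h(\xi_j)$, $j\le N+1$, are holomorphic near $\zeta=\eta=0$ and have simple joint spectrum there. So the projectors have limits. For fixed $u$,

$$\frac{R(u-z)}{\sin(u-z+\eta/2)}\longrightarrow e^{i\eta\,\sigma_3\otimes\sigma_3/2}.$$

Choose $\tilde\Lambda$ with the last spin up. Its projector tends to $P_\Lambda\otimes|{\uparrow}\rangle\langle{\uparrow}|$, where $\Lambda$ belongs to the twist $\phi'$. Its total spin is $s+1/2$.

The normalized antiperiodic transfer matrix tends to the conjugate of $t_1\otimes1$ by $\exp\bigl(-i\eta S^z\sigma_3^{(N+1)}/2\bigr)$. This conjugating operator commutes with the limiting projector. Each $\Lambda'$ is the limit of two branches $\tilde\Lambda'_\pm$, and therefore

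$$\tilde S(\tilde\Lambda,\tilde\Lambda'_+)+\tilde S(\tilde\Lambda,\tilde\Lambda'_-)\longrightarrow S(\Lambda,\Lambda'). \tag{7.1}$$

By (2.6), $\tilde\Lambda'_\pm(z)\sim\pm h(z)\sin\eta$. Substitution into (3.3) shows that $\tilde B\to B\oplus1$, the entries connecting the two blocks being $O(\zeta)$. It also shows that $\tilde A$ has a finite limit, whose last diagonal entry $\gamma$ is close to $1$.

Let $1+\hat A$ be the Schur complement of the last entry in $1+\lim\tilde A$. Then

$$\det(1+\tilde A)\to(1+\gamma)\det(1+\hat A),\qquad \det(1+\tilde A\tilde B)\to(1+\gamma)\det(1+\hat AB),$$

while $\det(1+\tilde B)\to2\det(1+B)$. In view of (7.1), it remains to prove that $\hat A=A$.

The interpolation space defined by (4.3) consists of the entire functions $p$ for which $p/h$ is $\pi$-periodic and, for some $\lambda$,

$$(p/h)(-i\infty)=\lambda\sin(\phi+\eta s),\qquad (p/h)(+i\infty)=-\lambda\sin(\phi-\eta s). \tag{7.2}$$

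Put $\chi=\phi'-\eta s$. For the longer chain these two values are $\lambda\sin(\phi'+\eta s)$ and $\beta=-\lambda\sin(\chi-\eta)$. Taking the Schur complement imposes the condition

$$(p/\tilde\Lambda)(z)+(p/\tilde\Lambda)(z-\eta)=0. \tag{7.3}$$

As $\zeta\to0$, the function $p/\tilde h$ tends to a function $p_1/h$ for fixed $u$. For fixed $x=u-z$ it tends to

$$f_{\alpha,\beta}(x)=\frac{\alpha e^{i(x+\eta/2)}-\beta e^{-i(x+\eta/2)}}{2i\sin(x+\eta/2)},\qquad \alpha=(p_1/h)(+i\infty).$$

Likewise, $\tilde\Lambda/\tilde h$ tends to $f_{2\cos\chi,\,2\cos(\chi-\eta)}$.

The product $f_{\alpha,\beta}(0)f_{\alpha,\beta}(-\eta)$ is proportional to $\alpha^2+\beta^2-2\alpha\beta\cos\eta$. This quadratic form is constant along the curve $\chi\mapsto(2\cos\chi,2\cos(\chi-\eta))$. So (7.3) says that $(\alpha,\beta)$ is tangent to this curve, which gives $\alpha=-\lambda\sin\chi$.

Thus $p_1$ satisfies (7.2) with the twist $\phi'$, and $\hat A=A$. ∎

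## 8 Conclusion

We have obtained a determinant formula for overlaps of XYZ and XXZ eigenvectors with different twists. Each state enters through a single matrix built from its eigenvalue, and neither Bethe roots nor a common separated basis are needed.

One case remains open: the periodic fully anisotropic chain of even length. There (3.2) fails at $n=0$. Moreover, the limit $\eta\to0$ gives the elliptic Gaudin model instead of independent spins, so the proof of Lemma 6.2 does not apply. For states of equal parity under $\sigma_b^{\otimes N}$, we expect (4.2) to hold with the vanishing determinants replaced by the products of their nonzero eigenvalues. We have not proved this.

The behaviour of the determinants for large $N$ is a separate problem. For ground states it should describe the spin field of the eight-vertex model, and we have not studied it here.

## A Resonant inhomogeneities

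We complete the proof of Lemma 6.4. Number the two sites so that $\xi_2=\xi_1+\eta+\epsilon$, where $\epsilon=\pm\varpi^e$.

### A.1 Orders of the eigenvalues

Both $\delta(\xi_1)$ and $\delta(\xi_2)$ have order $e$, and the other $\delta(\xi_k)$ are units. Also $\Lambda(\xi_2-\eta)\equiv\Lambda(\xi_1)$ modulo $\epsilon$. By (2.7), there is $0\le\nu\le e$ such that

$$\operatorname{ord}\Lambda(\xi_1)=\operatorname{ord}\Lambda(\xi_2-\eta)=\nu,\qquad \operatorname{ord}\Lambda(\xi_1-\eta)=\operatorname{ord}\Lambda(\xi_2)=e-\nu. \tag{A.1}$$

We claim that $\nu\in\{0,e\}$ for small $\eta$. Otherwise there is a sequence $\eta\to0$ along which an eigenvalue at $\epsilon=0$ vanishes at all three points $\xi_1$, $\xi_1\pm\eta$. A subsequence of $\Lambda/[\eta]$ converges to a function $\Lambda_0$ of type $a$, which vanishes to order at least three at $\xi_1=\xi_2$.

By (2.8), the residues of $\Lambda_0/d$ at $\xi_3,\dots,\xi_N$ are $\pm1/\theta_1'(0)$. An entire function with the multipliers of $\vartheta_a(u)/[u]$ is zero, so

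$$\frac{\Lambda_0(u)}{d(u)}=\sum_{k\ge3}\pm\frac{\vartheta_a(u-\xi_k)}{\vartheta_a(0)[u-\xi_k]}.$$

The left-hand side vanishes at $\xi_1$, which contradicts (6.1).

Define $\nu'\in\{0,e\}$ in the same way for $\Lambda'$. We prove Lemma 6.4 with

$$\mu=-2e\quad\text{if }\nu=\nu'=0,\qquad \mu=0\quad\text{otherwise}.$$

### A.2 Bound for the traces

Write

$$\Pi_\Lambda=\frac{\det\bigl(\Lambda(\xi_j-\eta)\delta_{jk}+t_a(\xi_j)C_{jk}\bigr)}{\prod_j\Lambda(\xi_j-\eta)}.$$

The denominator has order $e$, so $\epsilon\Pi_\Lambda\in\mathfrak A$. This settles the case $\nu=\nu'=0$.

Suppose that $\nu=e$. Modulo $\epsilon$, the second row of the determinant is $t_a(\xi_2)\delta_{1k}$. Expand along this row. Every remaining entry of the first row contains $t_a(\xi_1)$. So the determinant is congruent to a multiple of

$$t_a(\xi_1)t_a(\xi_2)=-\delta(\xi_2)+\bigl(t_a(\xi_1)-t_a(\xi_1+\epsilon)\bigr)t_a(\xi_2)\in\epsilon\mathfrak A.$$

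Hence $\Pi_\Lambda\in\mathfrak A$. This settles the case $\nu=\nu'=e$.

It remains to treat $\nu=0$, $\nu'=e$, since the opposite case is symmetric. Use

$$\Pi_\Lambda=\Pi_\Lambda\frac{t_a(\xi_1)}{\Lambda(\xi_1)},\qquad \Pi_{\Lambda'}=\Pi_{\Lambda'}\frac{t_b(\xi_1-\eta)}{\Lambda'(\xi_1-\eta)}.$$

Both denominators are units. Thus $\epsilon Z(X,X')$ is an $\mathcal O$-linear combination of traces of products of entries of $T$. Each product contains one entry at $\xi_1$ and one at $\xi_1-\eta$. These traces are holomorphic in $\epsilon$, so it suffices to show that they vanish at $\epsilon=0$.

At $\epsilon=0$, the Yang–Baxter equation gives $\mathcal P_{12}^-T(u)\mathcal P^+_{12}=0$, where the indices refer to sites $1$ and $2$. So all entries of $T$ are block triangular. One diagonal block vanishes at $u=\xi_1$, because

$$\mathcal P^+_{12}R_{02}(-\eta)R_{01}(0)\mathcal P^+_{12}\propto\mathcal P^+_{12}\mathcal P_{01}\mathcal P^-_{12}\mathcal P^+_{12}=0.$$

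With $x=u-\xi_1$, the other diagonal block contains the scalar factor

$$\operatorname{tr}_{12}\mathcal P^-_{12}R_{02}(x-\eta)R_{01}(x)=[x+\eta][x-\eta],$$

which vanishes at $u=\xi_1-\eta$. Both diagonal blocks of the product are therefore zero. This proves $\operatorname{ord}Z\ge\mu$ in all cases.

### A.3 Bound for the determinant

Multiplying (5.1) by $-\delta(\xi_j)$ gives the following elements of $\mathfrak L$:

$$\hat L_j=\Lambda(\xi_j)p(\xi_j-\eta)-\Lambda'(\xi_j-\eta)q(\xi_j),\qquad \hat L'_j=\Lambda(\xi_j-\eta)p(\xi_j)+\Lambda'(\xi_j)q(\xi_j-\eta).$$

Their determinant on $\Theta_a\oplus\Theta_b$, in the coordinates $p(\xi_k),q(\xi_k)$, is

$$D\prod_j\frac{\delta(\xi_j)^2}{\Lambda(\xi_j)\Lambda'(\xi_j)}.$$

By (A.1), its order is $\operatorname{ord}D+2e$. It also equals $\operatorname{ord}\det\mathsf M+\iota$, where $\iota$ is the least order of a maximal minor of these forms in $\mathfrak J$. It is therefore enough to show that $\iota\le2e+\mu$.

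To bound $\iota$, evaluate the forms on test pairs that equal $1$ in one component near one point, and $0$ near all the other points. Such pairs exist modulo $d(u)d(u+\eta)$ by the Chinese remainder theorem. For $k\ge3$, testing $p$ and $q$ at $\xi_k$ gives a block with unit determinant. For the remaining four forms there are two useful choices.

- Test both $p$ and $q$ at $\xi_1-\eta$ and at $\xi_2$. By (A.1), the minor has order $2\nu+2\nu'$.
- Test both $p$ and $q$ at $\xi_1-\eta$ and at the double point $\xi_1\approx\xi_2-\eta$. The minor has order $\nu+(e-\nu')+(e-\nu)+\nu'=2e$.

Thus $\iota=0$ when $\nu=\nu'=0$, and $\iota\le2e$ always. This completes the proof of Lemma 6.4. ∎

## References

1. V. E. Korepin, Calculation of norms of Bethe wave functions, *Comm. Math. Phys.* **86** (1982), 391–418.
2. N. A. Slavnov, Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz, *Theoret. and Math. Phys.* **79** (1989), 502–508.
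3. S. Belliard, N. A. Slavnov, Scalar products in twisted XXX spin chain. Determinant representation, *SIGMA* **15** (2019), 066, arXiv:1906.06897.
4. S. Belliard, N. A. Slavnov, Overlap between usual and modified Bethe vectors, arXiv:2106.00244.
5. S. Belliard, A. Hutsalyuk, Full counting statistics for twisted XXX spin chains, arXiv:2509.13928.
6. N. Gromov, F. Levkovich-Maslyuk, P. Ryan, Determinant form of correlators in high rank integrable spin chains via separation of variables, arXiv:2011.08229.
7. G. Niccoli, Antiperiodic spin-1/2 XXZ quantum chains by separation of variables: complete spectrum and form factors, arXiv:1205.4537.
8. H. Pei, V. Terras, On scalar products and form factors by separation of variables: the antiperiodic XXZ model, arXiv:2011.06109.
9. G. Niccoli, V. Terras, The 8-vertex model with quasi-periodic boundary conditions, arXiv:1508.03230.
10. D. Levy-Bencheton, G. Niccoli, V. Terras, Antiperiodic dynamical 6-vertex model by separation of variables II: functional equations and form factors, arXiv:1507.03404.
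11. N. Slavnov, A. Zabrodin, A. Zotov, Scalar products of Bethe vectors in the 8-vertex model, arXiv:2005.11224.
12. X. Qian, Integrable boundary overlaps and Bethe norms in spin chains with broken $U(1)$ symmetry, arXiv:2612.27469.
13. A. I. Bugrij, O. Lisovyy, Spin matrix elements in 2D Ising model on the finite lattice, arXiv:0708.3625.
14. G. von Gehlen, N. Iorgov, S. Pakuliak, V. Shadura, Yu. Tykhyy, Form-factors in the Baxter–Bazhanov–Stroganov model II: Ising model on the finite lattice, arXiv:0711.0457.
15. C. Hagendorf, A. Morin-Duchesne, Symmetry classes of alternating sign matrices in the nineteen-vertex model, arXiv:1601.01859.
16. S. Belliard, N. A. Slavnov, Why scalar products in the algebraic Bethe ansatz have determinant representation, arXiv:1908.00032.
17. M. Jimbo, T. Miwa, F. Smirnov, Hidden Grassmann structure in the XXZ model III: introducing Matsubara direction, arXiv:0811.0439.
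18. B. Aufgebauer, A. Klümper, Finite temperature correlation functions from discrete functional equations, *J. Phys. A* **45** (2012), 345203.
19. R. J. Baxter, *Exactly Solved Models in Statistical Mechanics*, Academic Press, London, 1982.
20. J. M. Maillet, V. Terras, On the quantum inverse scattering problem, *Nuclear Phys. B* **575** (2000), 627–644.
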